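# Filtered deformations of the truncated Witt algebra form a component of the variety of all Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millionschikov classified the filtered deformations of the truncated Witt algebra $\mathcal V_n$ for $n\ge16$. We prove that his family is generically complete among *all* Lie algebras: every Lie algebra close to a general member belongs to the family. The same holds for $n=13,14,15$, where the family has one more parameter. Hence, for every $n\ge13$, the variety of $n$-dimensional complex Lie algebras has an irreducible component consisting of nilpotent algebras. Its general member is not a degeneration of any other Lie algebra. This disproves the Grunewald–O'Halloran conjecture in every dimension $n\ge13$.

## 1. Introduction

Let $W$ be the Witt algebra, with basis $e_i=z^{i+1}\partial_z$ ($i\in\mathbb Z$) and bracket $[e_i,e_j]=(j-i)e_{i+j}$. Put
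$$L_k=\langle e_i:i\ge k\rangle,\qquad \mathcal V_n=L_1/L_{n+1},\qquad \mathfrak b_a=L_0/L_a,\qquad \mathfrak p=\langle e_1\rangle+L_3 .$$
Let $\mu_0$ be the bracket of $\mathcal V_n$. A cochain has *weight* $w$ if it sends $(e_{i_1},\dots,e_{i_q})$ to a multiple of $e_{i_1+\dots+i_q+w}$. A Lie bracket $\mu_0+\Psi$ is a *filtered deformation* if $\Psi$ has only components of positive weight. It is a *negative deformation* if $\Psi$ has only components of negative weight.

Let $\mathrm{Lie}_n$ be the variety of Lie brackets on $\mathbb C^n$. An algebra $\mathfrak g$ is a *degeneration* of $\mathfrak h$ if it lies in the closure of the $GL_n$-orbit of $\mathfrak h$. Let $N_n^\circ\subset \mathrm{Lie}_n$ be the set of brackets isomorphic to a filtered deformation of $\mathcal V_n$, and let $N_n$ be its closure. All algebras in $N_n$ are nilpotent.

### Previous results

Millionschikov's main theorem [M] says that, for $n\ge16$, the isomorphism classes of filtered deformations of $\mathcal V_n$ are the orbits of $\mathbb K^*$ acting on $\mathbb K^5$ with weights $n-11,\dots,n-7$. He notes that $N_n$ is one of Khakimdjanov's components of the variety of *nilpotent* Lie algebras [K]. These results do not control non-nilpotent deformations.

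Grunewald and O'Halloran [GO] conjectured that every complex nilpotent Lie algebra of dimension at least two is a degeneration of a non-isomorphic Lie algebra. This would imply that $N_n$ is not a component of $\mathrm{Lie}_n$. Herrera-Granada and Tirao proved the conjecture for algebras with a nonzero semisimple derivation, in dimension at most 7, and for filiform algebras of dimension 8 [HT1, HT2]. Further evidence in dimension 9 is in [HMV]. The conjecture is still treated as open in [BBR].

### New results

We first extend the classification to all $n\ge5$. Put
$$\Omega_n=\{w\ge1:\ n-11\le w\le n-7\},$$
with the element $1$ added when $n=13,14,15$. Let $\alpha\in\mathbb K^*$ act on $\mathbb K^{\Omega_n}$ by $(\alpha\cdot x)_w=\alpha^wx_w$.

**Theorem A.** *Let $n\ge5$ and let $\mathbb K$ be a field of characteristic zero. There is a family of filtered deformations $\mathfrak g_x=(\mathbb K^n,\mu_x)$, polynomial in $x\in\mathbb K^{\Omega_n}$ with rational coefficients, with the following properties. Every filtered deformation of $\mathcal V_n$ is isomorphic to some $\mathfrak g_x$. We have $\mathfrak g_x\cong\mathfrak g_y$ if and only if $y\in\mathbb K^*\cdot x$. For $x\ne0$, $\dim\operatorname{Aut}\mathfrak g_x=n+2$.*

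For $n\ge16$ this is Millionschikov's theorem, and the extension uses his method. Our main result removes every assumption of filtration or nilpotency on the nearby algebras.

**Theorem B.** *Let $n\ge13$ and $\mathbb K=\mathbb C$.*

1. *$N_n$ is an irreducible component of $\mathrm{Lie}_n$. Its dimension is $n^2-n+2$ for $n\ge16$, and $n^2-n+3$ for $n=13,14,15$.*
2. *There is a proper closed $\mathbb C^*$-invariant subset $D_n\subset\mathbb C^{\Omega_n}$, defined over $\mathbb Q$, such that the brackets isomorphic to some $\mu_x$ with $x\notin D_n$ form a Zariski open subset of $\mathrm{Lie}_n$.*
3. *For $x\notin D_n$, the nilpotent algebra $\mathfrak g_x$ is not a degeneration of any non-isomorphic Lie algebra.*
4. *For $n\ge16$, the scheme defined by the Jacobi equations is generically non-reduced along $N_n$.*

Thus **the Grunewald–O'Halloran conjecture is false in every dimension $n\ge13$**. Every $x$ with algebraically independent coordinates gives a counterexample, and so does a Zariski dense set of rational $x$. We do not compute equations for $D_n$. The algebras $\mathfrak g_x$ are not rigid, so Vergne's weaker conjecture, that no nilpotent algebra is rigid in $\mathrm{Lie}_n$ for $n\ge2$, is not affected.

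Part 4 shows that a tangent space computation at $\mathfrak g_x$ cannot prove part 1. Instead we use the grading to move along any other component through $\mathcal V_n$ until we reach a negative deformation, and we bound the tangent space there. This requires the following counterpart of Millionschikov's theorem.

**Theorem C.** *Let $n\ge13$. Up to isomorphism, the negative deformations of $\mathcal V_n$ over $\mathbb C$ are $\mathcal V_n$ and the following non-nilpotent algebras:*

* *$\mathfrak b_a\oplus\mathfrak b_{n-a}$, for $0\le a\le n/2$;*
* *$\mathbb Ce_0\ltimes(\mathfrak p/L_{n+1})$;*
* *$\mathbb Ce_0\ltimes (L_2/L_{n+1})$ and $\mathbb Ce_0\ltimes \big(L_2/(\mathbb Ce_n+L_{n+2})\big)$.*

## 2. Cohomological input

Write a weight $w$ cochain of $L_1$ with values in $W$ as
$$c(e_{i_1},\dots,e_{i_q})=c_{i_1\dots i_q}\,e_{i_1+\dots+i_q+w},$$
and call $i_1+\dots+i_q$ the *level* of this coefficient. The 2-cocycle equation for a triple $(i,j,k)$ is
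$$\sum_{\text{cyclic}}\big((j-i)\,c_{i+j,k}+(k-i-j-w)\,c_{ij}\big)=0. \tag{1}$$
Omitting the second summand gives the equation for trivial coefficients.

Let $\mathcal C(w,d)$ be the quotient complex in which only the levels $\le d$ are kept. Denote its cocycles and cohomology by $Z^q(w,d)$ and $H^q(w,d)$. For $w\ge0$ and $q\ge1$,
$$C^q_w(\mathcal V_n,\mathcal V_n)=\mathcal C^q(w,n-w).\tag{2}$$

The filtration by level gives a spectral sequence for $\mathcal C(w,d)$ whose differentials raise the level. Its first page is $\bigoplus_{\ell\le d}H^*(L_1)_\ell$, where $H^*(L_1)_\ell$ is the level $\ell$ part of the cohomology with trivial coefficients. We quote three results.

**(G)** (Goncharova [G].) For $q\ge1$, $H^q(L_1)$ is two-dimensional, with one class in each of the levels $(3q^2\pm q)/2$. Indexed by level, the classes in degrees $0,1,2,3$ are therefore
$$\gamma_0;\qquad\gamma_1,\gamma_2;\qquad\gamma_5,\gamma_7;\qquad\gamma_{12},\gamma_{15}.$$

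**(F)** (Feigin–Fuchs and Fialowski; see [FF, Theorem 3.1].) The weight $1$ part of $H^2(L_1,L_1)$ is zero.

**(M)** (Millionschikov [M, §6].) The coefficient of the differential $\gamma_7\mapsto\gamma_{12}$ is a nonzero constant times
$$P(w)=(w-1)(w^2+w+6)(w^2+10w+48).$$

In [M] this is written as $(j-8)(j^2-13j+48)(j^2-4j+27)$, with $j=w+7$ positive. The coefficient is obtained by solving linear systems with constant matrices and with right sides polynomial in $w$. It is therefore a polynomial in $w$, and the formula holds for all $w\in\mathbb Z$.

(To check (M) directly, set $c_{1j}=c_{23}=c_{24}=0$ and $c_{25}=1$. Solve (1) up to level 12 using the triples $(1,i,j)$, $(2,3,4)$ and $(2,4,5)$. The left side of (1) for $(3,4,5)$ is then $5P(w)/2772$.)

**Lemma 1.** *Let $w\in\mathbb Z$.*

(a) *$Z^1(w,d)$ has dimension $1$ for $d=1$ and dimension $2$ for $d=2,3,4$. For $d\ge5$ it is the line spanned by $\operatorname{ad}e_w$.*

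(b) *$\dim H^2(w,d)=1$ if $7\le d\le11$, or if $w=1$ and $12\le d\le14$. Otherwise $H^2(w,d)=0$.*

(c) *$H^3(w,d)=0$ if $w\ne1$ and $d\le14$.*

*Proof.* A 1-cocycle $\varphi$ is determined by its coefficients $\varphi_1,\varphi_2$, and there is no condition on them below level 5. At level 5, the formulas $e_5=\frac13[e_1,e_4]=[e_2,e_3]$ give two values for $\varphi_5$. For $(\varphi_1,\varphi_2)=(0,1)$ they differ by $(w-1)(w^2+w+6)/6$. For $w=1$ and $(\varphi_1,\varphi_2)=(1,0)$ they differ by $4/3$. So the condition at level 5 is always nontrivial, which proves (a).

Consequently $\gamma_0$ kills one of $\gamma_1,\gamma_2$, and the other kills $\gamma_5$. The only integer root of $P$ is $1$. Thus (G) and (M) give (c), and they give (b) except when $w=1$ and $d\ge15$.

In that case, (G) shows that the subcomplex of cochains vanishing at all levels $\le d$ has $H^2=H^3=0$. Hence $H^2(1,d)$ is the weight $1$ part of $H^2(L_1,L_1)$, which vanishes by (F). ∎

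## 3. Proof of Theorem A

Write $C^q_w,Z^q_w,B^q_w,H^q_w$ for the weight $w$ cochains, cocycles, coboundaries and cohomology of $\mathcal V_n$ with adjoint coefficients. Let $\delta$ be the differential. By (2) and Lemma 1, for $w>0$ the space $H^2_w$ is a line if $w\in\Omega_n$ and zero otherwise. Also
$$H^2_0=0\qquad(n\ge12).\tag{3}$$

For every $w\in\mathbb Z$ choose, over $\mathbb Q$, decompositions
$$Z^2_w=B^2_w\oplus R_w,\qquad C^2_w=Z^2_w\oplus E_w.$$
Put $T_w=R_w\oplus E_w$ and $T=\bigoplus_wT_w$. For $w\in\Omega_n$ choose a rational generator $\psi_w$ of $R_w$. The torus $e_i\mapsto\alpha^ie_i$ acts on $C^2_w$ by $\alpha^w$.

**The family.** The Jacobi identity for $\mu_0+\sum_{w>0}\Psi_w$ is the system
$$\delta\Psi_w=-\tfrac12\sum_{i+j=w}[\Psi_i,\Psi_j],\tag{4}$$
with the Nijenhuis–Richardson bracket [NR]. The right side is a cocycle whenever the equations of lower weight hold.

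We solve (4) recursively with $\Psi_w\in T_w$. The right side vanishes unless $w$ exceeds an element of $\Omega_n$. In that case $w\ge2$ and $n-w\le13$, so the right side is a coboundary by Lemma 1(c). Thus (4) always has a solution. It determines the $E_w$-component of $\Psi_w$ and leaves the $R_w$-component $x_w\psi_w$ free.

So the Lie brackets in $\mu_0+T_{>0}$ form a polynomial family $\mu_x$, $x\in\mathbb K^{\Omega_n}$, and $\alpha\cdot\mu_x=\mu_{\alpha\cdot x}$.

**Normal form.** Let $U_k$ be the group of linear maps $\mathrm{id}+\phi_k+\phi_{k+1}+\cdots$ with $\phi_i\in C^1_i$. Such a map fixes $\Psi_w$ for $w<k$ and changes $\Psi_k$ by $\pm\delta\phi_k$. By induction on the weight, every filtered deformation is $U_1$-equivalent to some $\mu_x$.

This $x$ is unique. Suppose that $u\in U_k$ carries $\mu_x$ to $\mu_y$. Then $\delta\phi_k\in T_k\cap B^2_k=0$. If $k\le n-5$, then $\phi_k$ is a multiple of $\operatorname{ad}e_k$ by Lemma 1(a). Composing $u$ with an inner automorphism of $\mathfrak g_x$, we may therefore assume $u\in U_{k+1}$. Eventually $u\in U_{n-4}$. Since all elements of $\Omega_n$ are at most $n-7$, we get $x=y$.

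**Isomorphisms.** In a filtered deformation, the subspaces $F_k=\langle e_k,\dots,e_n\rangle$ with $k\ge3$ are terms of the lower central series, and $F_2=\{v:[v,F_3]\subset F_5\}$. So an isomorphism between filtered deformations preserves all $F_k$ and induces a graded automorphism $e_i\mapsto\alpha_ie_i$ of $\mathcal V_n$.

The two formulas for $e_5$ give $\alpha_2=\alpha_1^2$, and hence $\alpha_i=\alpha_1^i$. Thus every isomorphism lies in $\mathbb K^*\ltimes U_1$. This proves the classification.

**Automorphisms.** The map $u\mapsto\phi_k$ sends $\operatorname{Aut}\mathfrak g_x\cap U_k$ to $Z^1_k$, with kernel $\operatorname{Aut}\mathfrak g_x\cap U_{k+1}$. It is onto. Indeed, given $\phi_k\in Z^1_k$, apply $\mathrm{id}+\phi_k$ to $\mu_x$ and return to normal form by an element of $U_{k+1}$. By uniqueness the result is $\mu_x$.

Lemma 1(a) now gives
$$\dim(\operatorname{Aut}\mathfrak g_x\cap U_1)=(n-5)+3\cdot2+1=n+2.$$
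For $x\ne0$ the stabilizer of $x$ in $\mathbb K^*$ is finite. This completes the proof. ∎

From now on $\mathbb K=\mathbb C$ and $n\ge13$. The general fibre of the map $GL_n\times\mathbb C^{\Omega_n}\to N_n^\circ$, $(g,x)\mapsto g\cdot\mu_x$, has dimension $(n+2)+1$. Therefore $N_n$ is irreducible and
$$\dim N_n=n^2-n-3+|\Omega_n|=\begin{cases}n^2-n+3,&13\le n\le15,\\ n^2-n+2,&n\ge16.\end{cases}\tag{5}$$

## 4. Proof of Theorem C

The infinite-dimensional algebras found in Step 2 are $L_1$ and Fialowski's three deformations of it. Fialowski and Fuchs [FF] proved that these exhaust the formal deformations of $L_1$, and our equations (7) agree with their computation. We give a direct argument that needs the Jacobi identity only up to level 12, and hence applies to $\mathcal V_n$.

Let $\mathfrak h=(\mathbb C^n,\mu)$ be a negative deformation, and put $\mathfrak h_m=\langle e_1,\dots,e_m\rangle$.

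### Step 1. A partial realization by vector fields

We construct a linear map $\iota:\mathfrak h_{12}\to\mathbb C((z^{-1}))\partial_z$, with $\iota(e_i)=e_i+(\text{terms of lower index})$, such that the defect
$$\Delta(u,v)=[\iota u,\iota v]-\iota\mu(u,v)$$
vanishes on all pairs $(e_i,e_j)$ with $i+j\le12$.

Start with $\iota(e_i)=e_i$. On these pairs, $\Delta$ has only negative weights. The Jacobi identities of the two algebras give
$$\sum_{\text{cyclic}}\big([\Delta(u,v),\iota y]+\Delta(\mu(u,v),y)\big)=0$$
on triples of level $\le12$. So the component of $\Delta$ of highest weight $w<0$ lies in $Z^2(w,12)$.

By Lemma 1(b), this component can be removed by adding a cochain of weight $w$ to $\iota$. Repeating this for $w=-1,-2,\dots$ gives a formally convergent series, and its sum is the required map.

### Step 2. The image

In the coordinate $s=-1/z$ we have $e_i=(-s)^{1-i}\partial_s$. After a formal substitution $s\mapsto s+O(s^2)$, we may assume
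$$\iota(e_1)=\partial_s,\qquad \iota(e_2)=-(f+\text{const})\,\partial_s,\qquad f=s^{-1}+\sum_{k\ge1}b_ks^k .$$
Put $A_m=\langle1,f,f',\dots,f^{(m-2)}\rangle\partial_s$ and $A=\bigcup_mA_m$. Taking brackets with $e_1$ shows that $\iota(\mathfrak h_m)=A_m$ for $m\le12$. Hence the two series
$$ff''-(f')^2=s^{-4}+4b_1s^{-2}+8b_2s^{-1}+O(1),$$
$$f'f'''-(f'')^2=2s^{-6}-6b_1s^{-4}-20b_2s^{-3}-48b_3s^{-2}-96b_4s^{-1}+O(1)$$
lie in the span of $1,f,f',\dots$.

A series $\sum G_ms^m$ in this span is determined, up to a constant, by its polar part:
$$G_m=\sum_{j\ge0}(-1)^j\binom{m+j}{j}G_{-j-1}\,b_{m+j}\qquad(m\ge1).\tag{6}$$

For the first series, (6) expresses $\big(m^2+7m+14+\binom{m+3}3\big)b_{m+3}$ in terms of earlier coefficients. So $f$ is determined by $(b_1,b_2,b_3)$. The cases $m=1,\dots,5$ read
$$26b_4=2b_1b_2,\qquad 42b_5=10b_2^2-12b_1b_3,\qquad 64b_6=12b_2b_3-20b_1b_4,$$
$$93b_7=10b_2b_4-30b_1b_5+3b_3^2,\qquad 130b_8=6b_2b_5+6b_3b_4-42b_1b_6 .$$
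For the second series, the cases $m=1,2,3$ reduce to
$$11b_6=4b_1b_4-2b_2b_3,\qquad 7b_7=4b_2b_4-3b_3^2,\qquad 31b_8=15b_2b_5-9b_3b_4 .$$
Comparing the two values of $b_6$, and the two values of $b_7$, gives
$$b_2\,(845b_3-119b_1^2)=0,\qquad 238\,b_1b_2^2=195\,b_3\,(b_1^2+5b_3).\tag{7}$$

If $b_1=0$, then $b_3=0$, and the two values of $b_8$ force $b_2=0$. If $b_1\ne0$, there are three possibilities:

* $b_2=b_3=0$;
* $b_2=0$ and $b_3=-b_1^2/5$;
* $b_3=119b_1^2/845$ and $b_2^2=432b_1^3/2197$.

Rescaling $s$ replaces $(b_1,b_2,b_3)$ by $(t^2b_1,t^3b_2,t^4b_3)$. So there are at most four solutions up to rescaling. They are listed below, and in each row $A$ is written in the indicated coordinate $z$.

| $(b_1,b_2,b_3)$ | $f$, up to a constant | $z$ | $A$ |
|---|---|---|---|
| $(0,0,0)$ | $1/s$ | $-1/s$ | $L_1$ |
| $(1,0,0)$ | $1/s+s$ | $-1/s$ | $\mathbb C(e_0+e_2)+\mathfrak p$ |
| $(\frac1{12},0,-\frac1{720})$ | $\frac1{\exp(s)-1}$ | $\frac1{\exp(s)-1}$ | $z(z+1)\mathbb C[z]\partial_z$ |
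| $(\frac{13}{12},\frac12,\frac{119}{720})$ | $\frac{\exp(2s)}{\exp(s)-1}$ | $\frac{\exp(s)}{1-\exp(s)}$ | $\mathbb C(e_0+e_1)+L_2$ |

In the third row $\partial_s=-z(z+1)\partial_z$. In the fourth, $\partial_s=e_0+e_1$, and the displayed function times $\partial_s$ is $-e_2$. Each listed $A$ is a Lie algebra, so each listed function satisfies (6). It is therefore the unique solution with the given $(b_1,b_2,b_3)$.

### Step 3. $\mathfrak h$ is a quotient of $A$

Let $Q$ be the Lie algebra generated by symbols $\tilde e_1,\dots,\tilde e_7$, subject to the relations given by $\mu(e_i,e_j)$ for $i+j\le7$. It maps onto $\mathfrak h$, and it maps to $A$ via $\iota$. Filter $Q$ increasingly by giving $\tilde e_i$ degree $i$.

By (G), $L_1$ is generated by $e_1,e_2$ with defining relations of degrees 5 and 7. These relations hold in $\operatorname{gr}Q$, which is therefore a quotient of $L_1$. Thus $\dim Q_m\le m$.

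But $Q_m$ maps onto $A_m$, which has dimension $m$. Hence $Q\cong A$, and $\mathfrak h\cong A/I$ for an ideal $I$ of codimension $n$.

### Step 4. The ideals

If $A=L_1$ or $A$ is as in the second or fourth row, put $p=z^4$. In the third row put $p=z(z+1)$. In all cases $p\,\mathbb C[z]\partial_z\subset A\subset\mathbb C[z]\partial_z$.

We claim that $I\supset p^M\mathbb C[z]\partial_z$ for some $M$. Consider the ideal $J=\{u:u\,\mathbb C[z]\partial_z\subset I\}$ of $\mathbb C[z]$. Since $I$ has finite codimension, there is $u\ne0$ with $u\partial_z,\ zu\partial_z\in I$. For $g\in p\,\mathbb C[z]$,
$$[u\partial_z,zg\partial_z]-[zu\partial_z,g\partial_z]=2ug\,\partial_z\in I.$$
So $J=(q)$ with $q\ne0$. For every $g\in\mathbb C[z]$,
$$[p\partial_z,qg\partial_z]=\big(pq'g+q(pg'-p'g)\big)\partial_z\in I.$$
Hence $q$ divides $pq'$, so every root of $q$ is a root of $p$. This proves the claim.

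*First row.* By the claim, $\mathfrak h$ is nilpotent. Since it has dimension $n$, the ideal $I$ contains the $n$-th term $L_{n+1}$ of the lower central series of $L_1$. Hence $\mathfrak h\cong\mathcal V_n$.

*Third row.* By the Chinese remainder theorem, $\mathfrak h$ is a quotient of $\mathfrak b_M\oplus\mathfrak b_M$ for large $M$. Let $\mathfrak t$ be the span of the two copies of $e_0$. The kernel is $\mathfrak t$-stable, so it is spanned by a subspace of $\mathfrak t$ and some of the other basis vectors.

The kernel contains no element of $\mathfrak t$ with both components nonzero, since that would give $\dim\mathfrak h\le1$. So it is a direct sum of graded ideals of the two summands. The nonzero graded ideals of $L_0$ are the $L_a$ and $\mathfrak p$, and $L_0/\mathfrak p\cong\mathfrak b_2$. Hence $\mathfrak h\cong\mathfrak b_a\oplus\mathfrak b_{n-a}$.

*Second and fourth rows.* Work modulo $L_M$ for large $M$. The automorphisms $\exp(\frac12\operatorname{ad}e_2)$ and $\exp(\operatorname{ad}e_1)$, respectively, carry $A$ to $\mathbb Ce_0\ltimes\mathfrak m$, with $\mathfrak m=\mathfrak p$ and $\mathfrak m=L_2$. The image of $I$ is graded and does not contain $e_0$. Thus $\mathfrak h\cong\mathbb Ce_0\ltimes(\mathfrak m/I')$ for a graded ideal $I'$ of codimension $n-1$.

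If $e_i\in I'$ with $i\ge4$, then $L_{i+2}\subset I'$, and counting dimensions gives $i\ge n$. If $e_i\in I'$ with $i\le3$, then $e_{i+4}\in I'$, which is therefore impossible. So $I'$ has codimension one in $L_n$. Either $I'=L_{n+1}$, or $\mathfrak m=L_2$ and $I'=\mathbb Ce_n+L_{n+2}$.

### Step 5. All listed algebras occur

If $I$ is an ideal of $A$ complementary to $A_n$, then $A/I$ is a negative deformation, in a basis of $A_n$ with highest terms $e_1,\dots,e_n$. Take

* $I=z^{a+1}(z+1)^{n-a+1}\mathbb C[z]\partial_z$ in the third row;
* $I=L_{n+1}$ in the second and fourth rows;
* $I=\mathbb C\big(e_n-(n-1)e_{n+1}\big)+L_{n+2}$ in the fourth row.

These give all the algebras in Theorem C. ∎

## 5. Tangent spaces at the negative deformations

**Proposition 2.** *Let $\mathfrak h$ be one of the non-nilpotent algebras in Theorem C. Then $\dim Z^2(\mathfrak h,\mathfrak h)\le\dim N_n$.*

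*Proof.* Write $h^q(\mathfrak h)=\dim H^q(\mathfrak h,\mathfrak h)$. Then
$$\dim Z^2(\mathfrak h,\mathfrak h)=n^2-n+\tau,\qquad \tau=h^0-h^1+h^2 .$$
By (5), we must show that $\tau\le3$ always, and that $\tau\le2$ when $n\ge16$.

Consider first any algebra $\mathfrak s=\mathbb Ce_0\ltimes\mathfrak n$, where $\mathfrak n$ is positively graded and $e_0$ acts by the grading. Its adjoint cohomology is computed by the weight zero subcomplex $\Lambda(e_0^*)\otimes C^*_0(\mathfrak n,\mathfrak s)$. With $a_q=\dim H^q_0(\mathfrak n,\mathfrak s)$, this gives
$$h^q(\mathfrak s)=a_q+a_{q-1},\qquad \tau(\mathfrak s)=a_2=\dim H^2_0(\mathfrak n,\mathfrak n).\tag{8}$$

**The sums $\mathfrak b_a\oplus\mathfrak b_{n-a}$.** For $\mathfrak b_m$ with $m\ge1$, we have $a_q=\dim H^q(0,m-1)$. By Lemma 1, $a_1\le1$ and $a_2=0$ if $m\le5$, while $a_1=0$ and $a_2\le1$ if $m\ge6$. Hence $h^2(\mathfrak b_m)\le1$ and $\tau(\mathfrak b_n)\le1$.

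The cohomology of $\mathfrak b_m$ with trivial coefficients is $\Lambda(e_0^*)$. For $0<a<n$, the Künneth formula therefore gives
$$\tau(\mathfrak b_a\oplus\mathfrak b_{n-a})=h^2(\mathfrak b_a)+h^2(\mathfrak b_{n-a})\le2 .$$

**The remaining algebras.** Here $\mathfrak n=\mathfrak m/I'$, with $\mathfrak m\in\{\mathfrak p,L_2\}$ and $I'\subset L_n$. Let $\varepsilon$ be the lowest degree in $\mathfrak m$, so $\varepsilon=1$ for $\mathfrak p$ and $\varepsilon=2$ for $L_2$.

Take a 2-cochain of $\mathfrak m$ with trivial coefficients, or one of weight zero with values in $\mathfrak n$. Subtracting coboundaries level by level, we can *normalize* it so that $c_{\varepsilon j}=0$ for all $j$. If it vanishes below some level, normalization preserves this, and changes its part at that level by a coboundary with trivial coefficients. For a normalized cochain, equation (1) for the triple $(\varepsilon,j,k)$ becomes
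$$(j-\varepsilon)c_{j+\varepsilon,k}+(k-\varepsilon)c_{j,k+\varepsilon}=(j+k-\varepsilon)c_{jk}.\tag{9}$$
For trivial coefficients the right side is zero.

*(i) Trivial coefficients.* We claim that $\dim H^2(\mathfrak m)_\ell\le1$ for all $\ell$, and that this space vanishes unless
$$\ell\in\{7,9,11,13\}\ \text{ for }\mathfrak p,\qquad \ell\in\{7,8,9,10,11\}\ \text{ for }L_2.$$

Counting pairs of indices shows that the space is zero for $\ell\le6$ and has dimension at most one for $\ell=7$. Now $\mathfrak m$ is an ideal of $L_1$ with complement $\mathbb Ce_\kappa$, where $\kappa=3-\varepsilon$. The Hochschild–Serre exact sequence
$$H^2(L_1)_\ell\to H^2(\mathfrak m)_\ell\xrightarrow{\ e_\kappa\ }H^2(\mathfrak m)_{\ell-\kappa}$$
and (G) show that the second map is injective for $\ell\ge8$. It remains to prove that $H^2(L_2)_{12}=0$ and $H^2(\mathfrak p)_{15}=0$.

For a normalized cocycle of $L_2$ at level 12, the triples $(2,3,7)$, $(2,4,6)$, $(3,4,5)$ give
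$$c_{57}+5c_{39}=0,\qquad c_{48}=0,\qquad 2c_{48}-c_{57}-c_{39}=0.\tag{10}$$
So the cocycle is zero.

For $\mathfrak p$ at level 15, (9) gives
$$(c_{3,12},c_{4,11},c_{5,10},c_{69},c_{78})=t\,(1,-5,15,-30,42).$$
The triple $(4,5,6)$ gives $0=2c_{5,10}-c_{69}-c_{4,11}=65t$. This proves the claim.

*(ii) A first bound.* Let $K=C^*_0(\mathfrak m,\mathfrak n)$. Since $K^1=C^1_0(\mathfrak n,\mathfrak n)$, pullback embeds $H^2_0(\mathfrak n,\mathfrak n)$ in $H^2(K)$.

The level spectral sequence of $K$ starts from $\bigoplus_\ell H^*(\mathfrak m)_\ell$, where $\ell$ runs over the degrees occurring in $\mathfrak n$. There is nothing in cohomological degree 0. In degree 1 the dimension is the number $g$ of generators of $\mathfrak m$, which is 2 for $\mathfrak p$ and 3 for $L_2$.

On the other hand, $H^1(K)$ is the space of diagonal derivations $e_i\mapsto d_ie_i$ of $\mathfrak n$. The equations $d_{i+j}=d_i+d_j$ for $i\ne j$ and $i+j\le8$ force $d_i$ to be proportional to $i$ on the generators. So $\dim H^1(K)=1$, and the differentials from degree 1 to degree 2 have total rank $g-1$.

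By (8) and (i),
$$\tau\le4-1=3\ \text{ for }\mathfrak p,\qquad \tau\le5-2=3\ \text{ for }L_2.$$

*(iii) The improvement for $n\ge16$.* It suffices to show that no nonzero class of level 11 in degree 2 is a permanent cycle. So let $c\in K^2$ be a normalized cocycle vanishing at all levels $\le10$. We show that it vanishes at level 11. Since $I'\subset L_{16}$, equation (1) with $w=0$ holds at all levels $\le15$.

Let $\mathfrak m=\mathfrak p$. Equations (9) at levels 11 and 12 give
$$(c_{38},c_{47},c_{56})=t\,(1,-3,5),\qquad (c_{39},c_{48},c_{57})=t\,(\tfrac{30}7,-10,10).$$
The triple $(3,4,5)$ gives $0=2c_{48}-c_{57}-c_{39}=-\frac{240}7t$. Hence $t=0$.

Let $\mathfrak m=L_2$. At level 11, (9) reads $c_{56}+4c_{38}=0$ and $3c_{47}=2c_{56}$. So we can write
$$(c_{38},c_{47},c_{56})=t\,(-39,104,156).$$
At level 12 the equations (10) still hold, so $c$ vanishes there. At level 13, (9) and the triple $(3,4,6)$ give
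$$c_{58}+6c_{3,10}=9c_{38},\qquad 2c_{67}+5c_{49}=9c_{47},$$
$$4c_{58}-3c_{67}=9c_{56},\qquad 3c_{49}=c_{67}+2c_{3,10}.$$
The unique solution is
$$(c_{3,10},c_{49},c_{58},c_{67})=t\,(-168,24,657,408).$$
At level 15, (9) and the triple $(3,5,7)$ give
$$c_{5,10}+8c_{3,12}=11c_{3,10},\qquad 2c_{69}+7c_{4,11}=11c_{49},\qquad 3c_{78}+6c_{5,10}=11c_{58},$$
$$5c_{69}-4c_{78}=11c_{67},\qquad 2c_{5,10}=c_{78}+c_{3,12}.$$
The unique solution is
$$(c_{3,12},c_{4,11},c_{5,10},c_{69},c_{78})=t\,(-297,-528,528,1980,1353).$$
Finally, the triple $(4,5,6)$ gives
$$0=2c_{5,10}-c_{69}-c_{4,11}-7c_{56}=-1488\,t .$$
Hence $t=0$. In both cases $\tau\le2$. ∎

## 6. Proof of Theorem B

The next lemma is a rescaling argument of a kind standard for $\mathbb C^*$-actions.

**Lemma 3.** *Let $X\subset\mathrm{Lie}_n$ be a closed $GL_n$-invariant subset containing $\mu_0$. Then either $N_n^\circ$ contains a Euclidean neighbourhood of $\mu_0$ in $X$, or $X$ contains one of the non-nilpotent algebras of Theorem C.*

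*Proof.* The orbit of $\mu_0$ is smooth and locally closed. Its tangent space at $\mu_0$ is $B^2$, which is complementary to $T$. This has two consequences:

* the map $GL_n\times T\to C^2$, $(g,t)\mapsto g\cdot(\mu_0+t)$, is a submersion at $(1,0)$;
* $\mu_0$ is an isolated point of the intersection of its orbit with $\mu_0+T$.

Choose a Hermitian norm on $T$ for which the $T_w$ are orthogonal. Choose $\rho>0$ such that $\mu_0+t\not\cong\mu_0$ whenever $t\in T$ and $0<|t|\le\rho$.

Suppose the first alternative fails. By the submersion property, there is a sequence $t_k\to0$ in $T$ with $\mu_0+t_k\in X$ and $t_k\notin T_{>0}$. Decompose $t_k=t_k^-+t_k^0+t_k^+$ according to the sign of the weight.

Suppose that $t_k^-=0$ for infinitely many $k$. For these $k$ we have $t_k^0\ne0$, and the weight zero part of the Jacobi identity reads
$$\delta t^0_k+\tfrac12[t^0_k,t^0_k]=0.$$
A limit point of $t_k^0/|t_k^0|$ is then a nonzero cocycle in $T_0$. This contradicts (3).

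So $0<|t_k^-|<\rho$ for large $k$. Choose $\alpha_k\in(0,1)$ with $|\alpha_k\cdot t_k^-|=\rho$. The brackets $\mu_0+\alpha_k\cdot t_k$ lie in $X$, and $\alpha_k\cdot(t_k^0+t_k^+)\to0$.

A subsequence therefore converges to a bracket $\mu_0+t\in X$ with $t\in T_{<0}$ and $|t|=\rho$. This is a negative deformation not isomorphic to $\mathcal V_n$, and Theorem C applies. ∎

**Part 1.** Let $X$ be an irreducible component of $\mathrm{Lie}_n$ containing $N_n$. It is $GL_n$-invariant, so Lemma 3 applies.

In the first case, $N_n$ contains a nonempty Euclidean open subset of $X$, so $X=N_n$. In the second case, $X$ contains an algebra $\mathfrak h$ as in Proposition 2. The tangent space to $X$ at $\mathfrak h$ lies in $Z^2(\mathfrak h,\mathfrak h)$, so
$$\dim X\le\dim Z^2(\mathfrak h,\mathfrak h)\le\dim N_n .$$
This again forces $X=N_n$. The dimension is given by (5).

**Part 2.** Apply Lemma 3 to $N_n$, which contains only nilpotent algebras. We obtain a Euclidean open neighbourhood $O\subset N_n^\circ$ of $\mu_0$ in $N_n$.

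Every orbit in $N_n^\circ$ meets $O$, because $\mu_{\alpha\cdot x}\to\mu_0$ as $\alpha\to0$. Hence $N_n^\circ=GL_n\cdot O$ is Euclidean open in $N_n$. Being constructible, it is Zariski open in $N_n$.

Let $Y$ be the union of the other components of $\mathrm{Lie}_n$, and put
$$D_n=\{x:\mu_x\in Y\}.$$
By part 1, $N_n^\circ\setminus Y$ is a nonempty Zariski open subset of $\mathrm{Lie}_n$. It consists exactly of the brackets isomorphic to some $\mu_x$ with $x\notin D_n$.

The set $D_n$ is closed, proper and $\mathbb C^*$-invariant. It is defined over $\mathbb Q$, because $\mathrm{Lie}_n$, $N_n$ and the map $x\mapsto\mu_x$ are. Note also that $0\in D_n$, since the non-nilpotent algebras of Theorem C degenerate to $\mathcal V_n$.

**Part 3.** Suppose that $\mathfrak h$ degenerates to $\mathfrak g_x$, with $x\notin D_n$. Then the orbit of $\mathfrak h$ meets the open set $N_n^\circ\setminus Y$. So $\mathfrak h\cong\mathfrak g_y$ for some $y\notin D_n$.

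Both $x$ and $y$ are nonzero, so by Theorem A both orbits have dimension $n^2-n-2$. An orbit in the boundary of another orbit has strictly smaller dimension. Hence $\mathfrak h\cong\mathfrak g_x$.

**Part 4.** Let $n\ge16$. By [M, §6], $H^2_{-2}\ne0$. Choose $\psi\in Z^2_{-2}\setminus B^2_{-2}$, and let $\delta_x$ be the differential of $\mathfrak g_x$.

Since $\mu_x-\mu_0$ has weights $\ge n-11$, the cochain $\delta_x\psi$ has weights $\ge n-13$. In these weights $H^3_w=0$, by Lemma 1(c). Correcting $\psi$ weight by weight, we obtain a cocycle
$$\tilde\psi=\psi+(\text{terms of positive weight})\in Z^2(\mathfrak g_x,\mathfrak g_x).$$

For general $x$, the tangent space to $N_n$ at $\mu_x$ is spanned by the coboundaries $\delta_x\phi$ and by the derivatives $\partial\mu_x/\partial x_w$. These derivatives have only positive weights.

Derivations of $\mathcal V_n$ preserve the subspaces $F_k$ of Section 3, so $\delta$ is injective on $C^1_{<0}$. Therefore, if a tangent vector to $N_n$ has a nonzero component of negative weight, its lowest component lies in $B^2$. So $\tilde\psi$ is not tangent to $N_n$.

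Thus, at a general point of the component $N_n$, the tangent space of the Jacobi scheme is strictly larger than that of $N_n$. The scheme is therefore generically non-reduced along $N_n$. ∎

Herrera-Granada, Tirao and Vera [HTV] exhibited a 13-dimensional filiform algebra all of whose ideals of codimension one are characteristically nilpotent. Theorem B gives such algebras in every dimension $n\ge13$.

**Corollary 4.** *For $n\ge13$ and $x\notin D_n$, every derivation of every ideal of codimension one in $\mathfrak g_x$ is nilpotent.*

*Proof.* We use the construction of [GO]. Write $\mathfrak g_x=\mathbb Cv\ltimes\mathfrak a$, and let $\theta$ be a derivation of $\mathfrak a$. Replacing $\operatorname{ad}v|_{\mathfrak a}$ by $\operatorname{ad}v|_{\mathfrak a}+t\theta$ gives a line in $\mathrm{Lie}_n$ through $\mu_x$.

This line lies in $N_n$, the only component through $\mu_x$. So $\operatorname{ad}v|_{\mathfrak a}+t\theta$ is nilpotent for all $t$, and hence $\theta$ is nilpotent. ∎
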